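\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[]{The $p$-adic constant for CM forms of weight $2$ and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a normalized CM newform of weight $2$ with rational Fourier coefficients, and let $p$ be an inert prime. K. Bringmann, P. Guerzhoy, and B. Kane turned a mock modular form attached to $g$ into a $p$-adic modular form by means of a constant $\alpha_g$. Using formal groups and crystalline cohomology, R. Tajima proved that $\alpha_g$ times the modular degree is a $p$-adic unit. In this paper, we give a short proof of his theorem. It rests on the residue theorem on the elliptic curve of $g$ and on the congruence $u(q)^p\equiv u(q^p) \pmod p$.
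\end{abstract}

\maketitle

\section{Introduction}

Mock modular forms originate in Ramanujan's mock theta functions, which S. Zwegers \cite{Zw} recognized as holomorphic parts of real-analytic modular forms. J. H. Bruinier, K. Ono, and R. C. Rhoades \cite{BOR} attached to a normalized newform $g$ certain harmonic Maass forms $F$, said to be good for $g$. They proved that the holomorphic part $F^+$ has algebraic coefficients when $g$ has complex multiplication, so that $F^+$ can be studied $p$-adically.

Suppose that $g\in S_2(\Gamma_0(N))$ has complex multiplication by $K$ and that $p\nmid N$ is inert in $\mathcal{O}_K$. K. Bringmann, P. Guerzhoy, and B. Kane \cite{BGK} proved that $F^+$ becomes a $p$-adic modular form after subtracting exactly one multiple of the Eichler integral of $g(q^p)$. The multiplier is denoted by $\alpha_g$ (cf. Theorem \ref{thm:BGK}), and they asked whether it can vanish. S. Ahlgren and D. Samart \cite{AS} settled the case $N=32$, and their method was carried over to other one-dimensional spaces of cusp forms in \cite{Di,HJ,Ta1}. R. Tajima \cite{Ta2} then found the valuation of $\alpha_g$ in weight $2$ with no condition on the dimension. More recently, non-vanishing results without complex multiplication were obtained by P. Guerzhoy \cite{Gu2} in weight $2$ and by R. Tajima \cite{Ta3} in general weight.

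We now state the theorem of \cite{Ta2}. Assume that $g$ has rational coefficients, and let $E_g(q):=\sum_{n\geq1}a_g(n)q^n/n$ be its Eichler integral. Let $\Lambda$ be the lattice formed by the periods $\int_\infty^{\gamma\infty}2\pi i g(\tau)d\tau$ with $\gamma\in\Gamma_0(N)$. The curve $\mathbb{C}/\Lambda$ has the Weierstrass model
\begin{equation}\label{eq:model}
E: y^2=4x^3-g_2(\Lambda)x-g_3(\Lambda).
\end{equation}
We write $C_g$ for the degree of the modular parametrization
\[
\phi:X_0(N)\to E,\qquad \tau\mapsto E_g(q) \bmod \Lambda \qquad (q=e^{2\pi i\tau}).
\]

\begin{thm}[{\cite[Theorem 1.1]{Ta2}}]\label{thm:main}
Let $g\in S_2(\Gamma_0(N))$ be a normalized newform which has rational Fourier coefficients and complex multiplication by an imaginary quadratic field $K$. Let $p\geq5$ be a prime which is inert in $\mathcal{O}_K$ and at which the model \eqref{eq:model} has good reduction. Then $C_g\alpha_g$ is a $p$-adic unit.
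\end{thm}

The proof in \cite{Ta2} constructs a formal group with logarithm $E_g$ by Honda theory and identifies $\alpha_g$ with a coordinate in its crystalline cohomology, using a decomposition of $F^+$ due to P. Guerzhoy \cite{Gu1}. The unit property is then taken from K. Bannai, S. Kobayashi, and S. Yasuda \cite[Corollary 3.8]{BKY}, whose proof uses $p$-adic periods. In \cite{Gu2}, these periods are replaced by a congruence with the Eisenstein series $E_{p+1}$, but Honda theory and Dieudonn\'e modules are still needed, and finitely many primes are discarded. The proof given here uses none of these results, and no formal group law or cohomology theory appears in it.

We outline the argument. Put $w:=\wp(\Lambda,E_g(q))\,g(q)$. A comparison of $F$ with the Weierstrass $\zeta$-function shows that $-C_g\alpha_g$ is the limit of $a_w(p^{2m+1})/(-p)^m$. To evaluate this quotient, we use $q$ as a local parameter on $E$ and consider the functions $u_n=q^{-n}-a_g(n)q^{-1}+O(q)$ on $E$ which are regular away from the origin. One residue computation shows that the quotient is congruent modulo $p$ to minus the coefficient of $q^{p^{2m}}$ in $u_{p^{2m+1}}$. Since $u_{p^{2m+1}}$ is congruent to the $p^{2m}$-th power of $u_p$, that coefficient is congruent to the coefficient of $q$ in $u_p$. The latter is a unit, because a curve of genus one has no function of degree one.

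Several ideas come from earlier work. The comparison with the $\zeta$-function is due to P. Guerzhoy \cite{Gu1} (see also \cite{AGOR}), and it is also used in \cite{Ta2}. The closest precedent for Section \ref{sec:w} is \cite[Section 3]{AS}, where Proposition \ref{prop:key} is proved for $N=32$ by means of the function $u_p$, Hecke operators, and weight filtrations. Lemma \ref{lem:duality} is a form of Zagier duality (cf. \cite{HJ}). Functions like $u_{p^r}$ were used at ordinary primes by C. Blakestad and D. Grant \cite{BG}. Lemma \ref{lem:unit} is a version of the known fact that the Cartier operator does not kill both $dx/y$ and $x\,dx/y$ (cf. \cite{Ka}). What we add is that the Hecke operators in the method of \cite{AS} can be replaced by duality and the $p$-th power map. The method then runs on $E$ itself, whatever the genus of $X_0(N)$ is.

\section{Harmonic Maass forms and the $p$-adic constant}

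In this section, we fix notation and recall how $\alpha_g$ is defined, following \cite{BOR} and \cite{BGK}.

We write $a_h(n)$ for the coefficient of $q^n$ in a Laurent series $h$, and we put $D:=q\,d/dq$. We fix an embedding $\overline{\mathbb{Q}}\to\mathbb{C}_p$ and extend it to a field embedding $\mathbb{C}\to\mathbb{C}_p$. In this way the valuation $v_p$, with $v_p(p)=1$, is defined on $\mathbb{C}$.

A harmonic Maass form $F$ of weight $0$ on $\Gamma_0(N)$ is a $\Gamma_0(N)$-invariant harmonic function on the upper half-plane with the following property. At each cusp, $F=F^++F^-$, where $F^+$ is meromorphic in the local parameter and $F^-$ is antiholomorphic and vanishes at the cusp. The terms of $F^+$ of degree at most $0$ form the principal part. When no cusp is specified, $F^+$ refers to $\infty$. We put
\[
\xi_0(F):=2i\,\overline{\partial F/\partial\bar\tau},\qquad
\|g\|^2:=\int_{X_0(N)}|g(\tau)|^2\,d(\operatorname{Re}\tau)\,d(\operatorname{Im}\tau).
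\]

\begin{dfn}[\cite{BOR}]
Let $g\in S_2(\Gamma_0(N))$ be a normalized newform with rational coefficients. We call $F$ good for $g$ if its principal part at $\infty$ lies in $\mathbb{Q}[q^{-1}]$, its principal parts at the other cusps are constant, and $\xi_0(F)=g/\|g\|^2$.
\end{dfn}

\begin{thm}[{\cite[Theorem 1.3]{BGK}, in weight $2$}]\label{thm:BGK}
Suppose that $g$ has complex multiplication by $K$, that $F$ is good for $g$, and that $p\nmid N$ is inert in $\mathcal{O}_K$. There is exactly one $\alpha_g\in\mathbb{C}_p$ for which $F^+-\alpha_g\,p^{-1}E_g(q^p)$ is a $p$-adic modular form of weight $0$ and level $pN$, namely
\begin{equation}\label{eq:alpha}
\alpha_g=\lim_{m\to\infty}\frac{p^{2m+1}a_{F^+}(p^{2m+1})}{(-p)^m}.
\end{equation}
\end{thm}

This theorem serves only as the definition of $\alpha_g$. From now on, $g$ and $p$ are as in Theorem \ref{thm:main}, and $F$ is good for $g$. The conductor of $E$ is $N$ \cite{Ca}, so good reduction implies $p\nmid N$. Since $p$ is inert, we have $a_g(p)=0$, and the Hecke relations give
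\begin{equation}\label{eq:hecke}
a_g(p^{2m})=(-p)^m,\qquad a_g(p^{2m+1})=0\qquad(m\geq0).
\end{equation}

\section{The $q$-expansions associated to an elliptic curve}

In this section, we reduce the study of $F^+$ to that of $w$. We put
\[
x:=\wp(\Lambda,E_g(q)),\qquad y:=\wp'(\Lambda,E_g(q)),\qquad w:=xg,
\]
and we denote the origin of $E$ by $O$. We use the following standard facts.
\begin{itemize}
\item[(a)] The curve $E$ and the map $\phi$ are defined over $\mathbb{Q}$ (cf. \cite[Chapter II]{Cr}).
\item[(b)] As $p\nmid N$, the curve $X_0(N)$ has a smooth proper model $\mathcal{X}$ over $\Zp$, whose completion along the section $\infty$ has coordinate ring $\Zp[\![q]\!]$ \cite[Chapters VI and VII]{DR}.
\item[(c)] The elliptic curve $\mathcal{E}$ over $\Zp$ defined by \eqref{eq:model} is the N\'eron model of $E$ \cite[Section 1.2, Proposition 8]{BLR}. Hence $\phi$ extends to a morphism $\mathcal{X}\to\mathcal{E}$.
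\end{itemize}

\begin{lem}\label{lem:int}
\textup{(1)} We have $x\in q^{-2}+q^{-1}\Zp[\![q]\!]$ and $y\in-2q^{-3}+q^{-2}\Zp[\![q]\!]$.

\textup{(2)} If $G$ is a meromorphic function on $X_0(N)$ with no pole outside $\phi^{-1}(O)$, then $v_p(a_G(n))$ is bounded below.
\end{lem}

\begin{proof}
(1) The function $t=-2x/y$ is a parameter of $\mathcal{E}$ along $O$, and $x\in t^{-2}+t^{-1}\Zp[\![t]\!]$ \cite[Section IV.1]{Si}. Since $\phi$ sends $\infty$ to $O$, facts (b) and (c) give $t\in q\Zp[\![q]\!]$. Moreover $t=q+O(q^2)$, because $\wp(\Lambda,z)=z^{-2}+\cdots$ and $E_g(q)=q+\cdots$. Substituting this series for $t$ in $x$ and in $y=-2x/t$ proves (1).

(2) Let $\mathcal{U}\subset\mathcal{X}$ be the inverse image of $\mathcal{E}\setminus O$. By (1), the morphism $\Spec\Zp(\!(q)\!)\to\mathcal{X}$ given by (b) factors through $\mathcal{U}$. Thus every element of $\mathcal{O}(\mathcal{U})$ has its $q$-expansion in $\Zp(\!(q)\!)$. Now $G$ lies in $\mathcal{O}(\mathcal{U}_{\mathbb{C}})=\mathcal{O}(\mathcal{U})\otimes\mathbb{C}$, so it is a finite linear combination of such series.
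\end{proof}

\begin{proposition}\label{prop:compare}
We have
\[
C_g\alpha_g=-\lim_{m\to\infty}\frac{a_w(p^{2m+1})}{(-p)^m}.
\]
\end{proposition}

\begin{proof}
Let $\vol(\Lambda)$ be the area of $\mathbb{C}/\Lambda$. By Legendre's relation, there is $s\in\mathbb{C}$ such that
\[
R(z):=\zeta(\Lambda,z)-sz-\frac{\pi}{\vol(\Lambda)}\bar z
\]
is $\Lambda$-periodic. Pulling back the area form by $\phi$ gives $C_g\vol(\Lambda)=4\pi^2\|g\|^2$. Hence
\[
\xi_0(R\circ\phi)=\frac{4\pi^2}{\vol(\Lambda)}\,g=\xi_0(C_gF),
\]
so the antiholomorphic parts cancel in $G:=C_gF-R\circ\phi$. Therefore $G$ is a meromorphic function on $X_0(N)$, with $q$-expansion $C_gF^+-\zeta(\Lambda,E_g)+sE_g$. It has no pole outside $\phi^{-1}(O)$, since $F$ is bounded near every point other than $\infty$ and $\phi(\infty)=O$.

From $\zeta'=-\wp$ and $DE_g=g$ we get $DG=C_gDF^++w+sg$. For $l=p^{2m+1}$ we have $a_g(l)=0$, and so
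\[
C_g\frac{l\,a_{F^+}(l)}{(-p)^m}+\frac{a_w(l)}{(-p)^m}=(-1)^mp^{m+1}a_G(l).
\]
The right-hand side tends to $0$ by Lemma \ref{lem:int} (2), and \eqref{eq:alpha} gives the claim.
\end{proof}

\section{The $p$-adic properties of the coefficients of $w$}\label{sec:w}

In this section, we compute $a_w(p^{2m+1})/(-p)^m$ modulo $p$. We work in the ring
\[
A:=\Zp[x,y]\subset\Zp(\!(q)\!).
\]
By \eqref{eq:model} and Lemma \ref{lem:int} (1), the elements $x^i$ and $-x^iy/2$ $(i\geq0)$ form a $\Zp$-basis of $A$. Their leading terms are $1,q^{-2},q^{-3},q^{-4},\dots$, each occurring once. In particular, $A$ is the coordinate ring of $\mathcal{E}\setminus O$.

\begin{lem}\label{lem:A}
Let $u\in A$.
\begin{itemize}
\item[(1)] If $p$ divides $a_u(j)$ for all $j\leq0$, then $u\in pA$.
\item[(2)] The series $Du$ belongs to $gA$.
\item[(3)] The constant term of $ug$ is zero.
\end{itemize}
\end{lem}

\begin{proof}
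(1) Suppose that $u\notin pA$. Among the basis elements which occur in $u$ with a unit coefficient, take the one with the largest pole order $j$. Then $a_u(-j)$ is a unit.

(2) We have $Dx=yg$ and $Dy=(6x^2-g_2(\Lambda)/2)g$.

(3) This constant term is the residue of $ug\,dq/q$ at $q=0$. In the coordinate $z=E_g(q)$, it is the residue at $z=0$ of a polynomial in $\wp$ and $\wp'$. An elliptic function with only one pole modulo $\Lambda$ has residue zero there.
\end{proof}

For $n\geq2$, the above basis provides an element $u_n\in A$ of the form $q^{-n}+bq^{-1}+O(q)$, and Lemma \ref{lem:A} (3) forces $b=-a_g(n)$. We set $u_1:=0$. Then
\begin{equation}\label{eq:un}
u_n=q^{-n}-a_g(n)q^{-1}+O(q)\qquad\text{for all } n\geq1.
\end{equation}

\begin{lem}\label{lem:duality}
Let $l,n\geq1$, and suppose that $a_g(l)=0$. Then
\[
a_g(n)\,a_w(l)=l\,a_{u_n}(l)-n\,a_{u_l}(n).
\]
\end{lem}

\begin{proof}
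Put $\theta:=Du_n-a_g(n)w$, which lies in $gA$ by Lemma \ref{lem:A} (2). Since $w=q^{-1}+O(1)$, equation \eqref{eq:un} gives
\[
\theta=-nq^{-n}+O(1),\qquad u_l=q^{-l}+O(q).
\]
Thus the constant term of $u_l\theta$ is $a_\theta(l)-n\,a_{u_l}(n)$, and it vanishes by Lemma \ref{lem:A} (3). It remains to note that $a_\theta(l)=l\,a_{u_n}(l)-a_g(n)a_w(l)$.
\end{proof}

Since $a_g(p)=0$, we may write $u_p=q^{-p}+cq+O(q^2)$ with $c\in\Zp$.

\begin{lem}\label{lem:unit}
The coefficient $c$ is a $p$-adic unit.
\end{lem}

\begin{proof}
Suppose that $p\mid c$. Then $Du_p\equiv O(q^2)\pmod p$, so the element $g^{-1}Du_p$ of $A$ lies in $pA$ by Lemma \ref{lem:A} (1). On $\mathcal{E}$ we have $du_p=(g^{-1}Du_p)\,dx/y$. Hence the reduction of $u_p$ is a function on $\mathcal{E}_{\mathbb{F}_p}$ with zero differential, and so it is a $p$-th power $h^p$ in the function field. Its only pole is $O$, of order $p$. Therefore $h$ has degree one, which is impossible on a smooth curve of genus one.
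\end{proof}

\begin{proposition}\label{prop:key}
For every $m\geq0$, the number $a_w(p^{2m+1})/(-p)^m$ lies in $\Zp$ and is congruent to $-c$ modulo $p$.
\end{proposition}

\begin{proof}
Put $n=p^{2m}$ and $l=pn$. By \eqref{eq:hecke}, Lemma \ref{lem:duality} applies, and after division by $n$ it reads
\[
\frac{a_w(l)}{(-p)^m}=p\,a_{u_n}(l)-a_{u_l}(n).
\]
Since $n$ is a power of $p$, we have
\[
u_p(q)^n\equiv u_p(q^n)=q^{-l}+cq^n+O(q^{2n})\pmod p.
\]
On the other hand, $u_l=q^{-l}+O(q)$. Lemma \ref{lem:A} (1) now gives $u_l-u_p^n\in pA$, and hence $a_{u_l}(n)\equiv c\pmod p$.
\end{proof}

\section{Proof of the main theorem}

We obtain Theorem \ref{thm:main} in the following more precise form.

\begin{thm}
Under the hypotheses of Theorem \ref{thm:main}, the number $C_g\alpha_g$ is a $p$-adic unit, and $C_g\alpha_g\equiv-a_w(p)\pmod p$.
\end{thm}

\begin{proof}
Propositions \ref{prop:compare} and \ref{prop:key} give $C_g\alpha_g\equiv c\pmod p$, and $c$ is a unit by Lemma \ref{lem:unit}. The case $m=0$ of Proposition \ref{prop:key} shows that $c\equiv-a_w(p)\pmod p$.
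\end{proof}

\begin{remark}
The same proof shows that $C_g\alpha_g$ is a unit for every inert prime $p\nmid N$, including $2$ and $3$, at the cost of one more citation. By A. Abbes and E. Ullmo \cite[Th\'eor\`eme A]{AU}, the Manin constant of $E$ is not divisible by any prime $p\nmid N$. Thus $E$ has a smooth model
\[
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\]
over $\Zp$ whose invariant differential $dx/(2y+a_1x+a_3)$ equals $dz$. We use these coordinates and this differential, the parameter $t=-x/y$, and the basis $x^i,-x^iy$ of $A$. The formulas in the proof of Lemma \ref{lem:A} (2) become $Dx=(2y+a_1x+a_3)g$ and $Dy=(3x^2+2a_2x+a_4-a_1y)g$. The new $x$ differs from $\wp$ by a constant, which only alters $s$ in the formula for $DG$. All other steps are unchanged.
\end{remark}

\end{document}
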